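\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Stiffness peaks of dirty Hubbard rings:\\
exact and renormalization group studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the charge stiffness of a disordered Hubbard ring, divided by its clean value, as a function of the repulsion $U$. A peak in this ratio has been seen in small rings and ascribed to $4k_F$ impurity scattering, whose strength was put in by hand. We prove that at weak disorder the peak exists for every length $L$, every even electron number $N<L$, and every spin polarization short of saturation. The proof rests on exact expressions for the slopes at $U=0$ and $U=\infty$. For long unpolarized rings, renormalization group and strong-coupling calculations give at least two peaks. One lies at $U=2\pi v_F/\ln L$ and comes from $2k_F$ scattering alone. The peak associated with $4k_F$ scattering becomes shallow and moves out to $U/t=\pi N^2\sin(\pi N/L)/\ln 2$. No adjustable parameter enters.
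\end{abstract}
\maketitle

\section{Introduction}

A mesoscopic ring threaded by a magnetic flux carries an equilibrium current \cite{byers}. The size of the measured currents \cite{levy} raised the question of how interactions and impurities act together, and the dirty Hubbard ring is the simplest model with spin in which it can be asked. The current at small flux is fixed by the charge stiffness $D_c$. The repulsion $U$ lowers $D_c$ already on a clean lattice, so the effect of the impurities is measured by the ratio $R$ of the averaged stiffness to the clean stiffness at the same $U$.

Weak repulsion is known to increase $R$. Giamarchi and Shastry \cite{gshastry} and R\"omer and Punnoose \cite{romer} found this from the renormalization group (RG) equations of Giamarchi and Schulz \cite{gschulz}, and calculations to first order in $U$ agree \cite{kamal}. Mori and Hamada \cite{mori} diagonalized rings with four electrons and saw that $R$ passes through a peak, at a position that hardly depends on the disorder. They reproduced this shape by adding $4k_F$ scattering to the RG equations. The new coupling was set to four times the $2k_F$ coupling, and the spin sector was treated by formulas valid at small $U$.

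Later work includes density matrix RG studies \cite{gambetti1,gambetti2,nishimoto}, expansions in $1/U$ for rings with no hole or one hole \cite{gambetti1,gambetti2}, screening approximations at strong disorder \cite{henseler}, and few-particle rings with one barrier \cite{barrier}. To our knowledge it has not been shown that the peak occurs at general size and filling, nor where it goes as the ring grows.

We address both questions. The main difficulty is at strong coupling, where we sum the term of first order in $1/U$ and second order in the disorder and determine its sign for all rings. This proves that the peak exists. We then find that in a long ring the initial rise and the final fall of $R$ belong to different peaks.

Section II contains the proof. Section III treats long rings by field-theoretic methods; its results are asymptotic derivations, not theorems. We summarize in Sec.~IV.

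\section{Exact results}

We set $t=1$ and consider
\begin{equation}
H=T+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_{x\sigma}V_xn_{x\sigma},\qquad
T=-\sum_{x\sigma}\left(e^{ia}c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.}\right),
\end{equation}
with $N_\uparrow,N_\downarrow\ge1$ and with $N=N_\uparrow+N_\downarrow$ even and smaller than $L$. The boundary condition is $c_{L+1,\sigma}=(-1)^{N_\sigma-1}c_{1\sigma}$. The flux angle $\theta=La$ is thus measured from half a flux quantum for even $N_\sigma$, as in Ref.~\cite{mori}, and from zero for odd $N_\sigma$. The variables $V_x/w$ are independent and have a common bounded distribution with mean zero and variance one. The box distribution on $[-W,W]$ has $w^2=W^2/3$.

A double prime denotes $\partial_a^2$ at $a=0$, and a bar denotes the disorder average. With $E$ the ground state energy, $D_c=E''/2L$, and we write
\begin{equation}
R(U,w)=\frac{\overline{D_c}}{D_c|_{w=0}}=1-w^2A(U)+O(w^3).
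\label{R}
\end{equation}

{\bf Theorem.} {\em For all $L$, $N_\uparrow$, $N_\downarrow$ as above,
\begin{equation}
\left.\frac{dA}{dU}\right|_{U=0}<0,\qquad
\left.\frac{dA}{d(1/U)}\right|_{U=\infty}<0 .
\label{main}
\end{equation}
There is a $w_0>0$, depending on the ring and the distribution, such that for $0<w<w_0$ the ratio $R$ increases strictly at small $U$ and decreases strictly at large $U$. Its maximum is attained at some $0<U<\infty$. As $w\to0$ the maximizers approach the set of minimizers of $A$, which does not depend on the distribution.}

We first justify the expansion (\ref{R}) up to $U=\infty$, and then calculate the two slopes.

{\em Regularity in $U$.}
In the occupation basis, with all up-spin operators placed before the down-spin ones, every hopping matrix element is $-e^{\pm ia}$. At $a=0$ and finite $U$, the Perron--Frobenius theorem gives a unique ground state $\psi>0$. Hence $E$ is analytic in $(U,V,a)$ there. The first-order change of $\psi$ with $a$ is imaginary, so the trial states $\psi e^{ia\varphi}$ give the exact curvature (compare Ref.~\cite{leggett}):
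\[
E''=2\min_\varphi\sum_{\alpha\to\alpha'}\psi_\alpha\psi_{\alpha'}(1+\varphi_{\alpha'}-\varphi_\alpha)^2 .
\]
The sum runs over hops to the right. A closed sequence of such hops exists, and the brackets cannot all vanish along it. Thus $D_c>0$.

Near $U=\infty$, let $\Pi$ project on the states without double occupancy, and let $V$ also denote the impurity term. Degenerate perturbation theory \cite{kato}, applied to $H/U$, gives the low-energy Hamiltonian
\[
\Pi(T+V)\Pi-U^{-1}\,\Pi T(1-\Pi)T\Pi+O(U^{-2}),
\]
which is analytic in $(1/U,V,a)$. Following Ogata and Shiba \cite{ogata}, we label states by the ordered positions and the string of spins. The first term leaves the string unchanged, except that a hop across the boundary shifts it cyclically. Where this shift has the eigenvalue $e^{iP}$, with $P=2\pi m/N\in(-\pi,\pi]$, the first term describes $N$ free spinless fermions at flux $\theta+P$. Their lowest energy at $V=a=0$ is proportional to $-\cos(P/L)$, which selects $P=0$. For small $V$ and $a$ the ground states are therefore $\Phi\otimes\Xi$, where $\Phi$ is the spinless ground state, of energy $E_\infty$, and $\Xi$ is any shift-invariant spin state.

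A doubly occupied site $x$ is reached from $(x,x+1)$ or from $(x-1,x)$, and from either order of two opposite spins. Adding these four amplitudes gives
\begin{equation}
\|(1-\Pi)T\,\Phi\otimes\Xi\|^2=Q\,\langle\Xi|\frac1N\sum_{j=1}^NB_j|\Xi\rangle,\qquad
Q=\sum_x\|c_x(e^{ia}c_{x+1}-e^{-ia}c_{x-1})\Phi\|^2 .
\end{equation}
Here $c_x$ is spinless, and $B_j=|b\rangle\langle b|$, with $|b\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle$, acts on the spins $j$ and $j+1$. We used the shift invariance of $\Xi$ to average over $j$.

By the Perron--Frobenius theorem, the largest eigenvalue $N\kappa$ of $\sum_jB_j$ is positive and simple, and its eigenvector is shift invariant. Also $Q>0$ at $V=a=0$, as Eq.~(\ref{wick}) below shows. A second reduction, to the states $\Phi\otimes\Xi$, gives an analytic matrix $E_\infty-U^{-1}[QN^{-1}\sum_jB_j+O(1/U)]$. The top eigenvalue of the bracket is simple. Therefore
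\begin{equation}
E=E_\infty-\frac{\kappa}{U}\,Q+O(U^{-2})
\label{strong}
\end{equation}
is analytic in $(1/U,V,a)$ near the origin.

It follows that $E$ is analytic near $V=a=0$ on the whole compact interval $0\le u\le1$, where $u=U/(1+U)$. The clean stiffness is positive on this interval. Equation (\ref{R}) and its $u$ derivative then hold uniformly, and the rest of the theorem follows from Eq.~(\ref{main}).

{\em The two free limits.}
Put $\eta=\pi/L$ and consider $M$ free fermions of one species, $1\le M<L$. The momenta are congruent to $(M-1)\eta$ modulo $2\eta$, and the energies are $e_k=-2\cos(k+a)$. We write $\sum_{k,p}$ for the sum over occupied momenta $|k|<M\eta$ and empty momenta $M\eta<p<2\pi-M\eta$. For each pair we define
\[
s=\frac{p+k}2,\qquad h=\frac{p-k}2,\qquad \Omega=e_p-e_k=4\sin h\,\sin(s+a).
\]
Both $s$ and $h$ are multiples of $\eta$ in $(0,\pi)$. To second order the averaged energy is $-2S_M\cos a-w^2F_M$, where
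\begin{equation}
S_M=\frac{\sin M\eta}{\sin\eta},\qquad F_M=\frac1L\sum_{k,p}\frac1\Omega,\qquad
Y_M\equiv4LF_M''=\sum_{k,p}\frac{1+\cos^2s}{\sin h\,\sin^3s}.
\end{equation}
Hence
\begin{equation}
A(0)=\frac{Y_{N_\uparrow}+Y_{N_\downarrow}}{8L(S_{N_\uparrow}+S_{N_\downarrow})},\qquad
A(\infty)=\frac{Y_N}{8LS_N}.
\label{ends}
\end{equation}

We need bounds on $Y_M$. Let ${\cal G}(z)=\sum_l(z-e_l)^{-1}$, summed over all momenta. The residues of ${\cal G}^2$ at the occupied levels add up to $-2LF_M$. With $z=-2\cos K$, ${\cal G}$ is the logarithmic $z$ derivative of $\cos LK+(-1)^M\cos\theta$. Opening the contour to $K=M\eta+i\tau/L$ gives
\[
F_M=\frac1{8\pi}\int_{-\infty}^\infty d\tau\,\frac{\sinh^2\tau}{(\cosh\tau+\cos\theta)^2}\,
\frac{\sin M\eta\,\cosh(\tau/L)}{\sin^2M\eta+\sinh^2(\tau/L)} .
\]
The last fraction is at most $1/\sin M\eta$, and $\int d\tau\,\sinh^2\tau/(1+\cosh\tau)^3=2/3$. Thus
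\begin{equation}
Y_M\le\frac{2L^3}{3\pi\sin M\eta},
\label{Yasym}
\end{equation}
with asymptotic equality for $L\to\infty$ at fixed $M/L$. For a lower bound we keep the two pairs with $s=\eta$ and $s=\pi-\eta$, which have $\sin h=\sin M\eta$. With $r=\sin\eta/\eta<1$ we obtain
\begin{equation}
4\cos^2\eta\le S_MY_M\sin^4\eta\le\frac{2\pi^2}{3}r^3 .
\label{Ybound}
\end{equation}

{\em The slope at $U=0$.}
Here $\partial E/\partial U=\sum_x\langle n_{x\uparrow}\rangle\langle n_{x\downarrow}\rangle$. A Fourier component $\hat V_q=L^{-1}\sum_xV_xe^{-iqx}$, with $0<q<2\pi$, induces the density $-\chi_\sigma(q)\hat V_q$, where
\[
\chi_\sigma(q)=\frac1{4L\sin(q/2)}\sum_{p-k=q}\left[\frac1{\sin(s+a)}+\frac1{\sin(s-a)}\right]
\]
is evaluated with $M=N_\sigma$. The density corrections sum to zero over $x$ at each order, and $\overline{|\hat V_q|^2}=w^2/L$. The averaged derivative is therefore $N_\uparrow N_\downarrow/L+w^2\sum_q\chi_\uparrow\chi_\downarrow+O(w^3)$. Each $\chi_\sigma$ is positive, even in $a$, and strictly convex in $a$. Consequently
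\begin{equation}
\left.\frac{dA}{dU}\right|_{0}=-\frac{\sum_q(\chi_\uparrow''\chi_\downarrow+\chi_\uparrow\chi_\downarrow'')}{2(S_{N_\uparrow}+S_{N_\downarrow})}<0 .
\label{weak}
\end{equation}
This is the enhancement of Refs.~\cite{gshastry,romer,kamal}, here with its sign fixed for every ring.

{\em The slope at $U=\infty$.}
From now on $M=N$, $S=S_N$, $Y=Y_N$, and $v_k=2\sin(k+a)$. Let $\varrho$ be the one-body density matrix of $\Phi$. Wick's theorem gives
\begin{equation}
Q=\frac1{2L}\sum_{k,l,q}\varrho_{k+q,k}\,\varrho_{l-q,l}\,(v_{k+q}-v_{l-q})(v_k-v_l),
\label{wick}
\end{equation}
with unrestricted sums. We write $\overline Q=Q_0+w^2G+O(w^3)$. The clean part is
\begin{equation}
Q_0=\frac1L\left[2N^2-2N\frac{\sin2N\eta}{\sin2\eta}\cos2a-4S^2\sin^2a\right].
\label{Q0}
\end{equation}
Thus $Q_0''=-8\beta S^2/L$, where $\beta=1-N\tan\eta\cot N\eta$. By Eq.~(\ref{strong}), $A=(F_N''+\kappa G''/U)/(2S-\kappa Q_0''/U)$ to first order in $1/U$, so that
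\begin{equation}
\left.\frac{d\ln A}{d(1/U)}\right|_\infty=\frac{4\kappa X}{LY},\qquad X=L^2G''-\beta SY .
\label{X}
\end{equation}

To find $G$, let $f_l=0,1$ be the clean occupation numbers and put $\tilde s=s+a$. At first order, $\varrho_{l'l}=\hat V_{l'-l}(f_{l'}-f_l)/(e_{l'}-e_l)$ if $f_{l'}\ne f_l$, and the other elements are unchanged. The averaged second-order part is diagonal. It moves a weight $w^2/(L\Omega^2)$ from $k$ to $p$ for each pair. There are three contributions to $L^2G$.

(i) The diagonal part gives $\sum_{k,p}\Omega^{-2}\sum_lf_l[(v_p-v_l)^2-(v_k-v_l)^2]$. Since $v_p-v_k=\Omega\cot\tilde s$, $v_p+v_k=\Omega\cot h$, and $\sum_lf_lv_l=2S\sin a$, this equals
\[
\sum_{k,p}\left(N\cot h-\frac{4S\sin a}{\Omega}\right)\cot\tilde s .
\]

(ii) The products of two first-order factors with $l=k+q$ give $-\sum_{k,p}\cot^2\tilde s$.

(iii) The other products involve two transitions, $k\to p=k+q$ and $l\to l-q$, with energies $\Omega$ and $\Omega_1=e_{l-q}-e_l$. Put $d=(p-l)/2$, so that $\sin d\ne0$. Then $\Omega+\Omega_1=8\sin h\sin d\cos(\tilde s-d)$, and
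\[
\tfrac12(v_p-v_{l-q})(v_k-v_l)=(\Omega+\Omega_1)\,{\cal T}(d),\qquad
{\cal T}(d)=\cos(\tilde s-d)\,\frac{\sin^2d-\sin^2h}{\sin d\,\sin h}.
\]
The function ${\cal T}$ is symmetric in the two transitions, so $(\Omega+\Omega_1)/(\Omega\Omega_1)$ may be replaced by $2/\Omega$. Reversing both transitions leaves the summand unchanged, so we may take $k$ occupied and $p$ empty at the cost of another factor 2. The contribution becomes
\[
\sum_{k,p}\frac4\Omega\left[\sum_lf_l\,{\cal T}\Big(\frac{p-l}2\Big)-\sum_{l\ne k}f_l\,{\cal T}\Big(\frac{k-l}2\Big)\right].
\]
Now use
\[
\sin h\;{\cal T}(d)=\cos\tilde s\,(\tfrac12\sin2d-\sin^2h\cot d)+\sin\tilde s\,(\sin^2d-\sin^2h)
\]
and $\sum_lf_le^{il}=S$, and define $C(k)=\sum_{l\ne k}f_l\cot[(k-l)/2]$ for any momentum $k$. The square bracket equals $S\cos a-\sin h\,\{[C(p)-C(k)]\cos\tilde s+\sin\tilde s\}$. The contribution is therefore
\[
\sum_{k,p}\left(\frac{4S\cos a}\Omega-[C(p)-C(k)]\cot\tilde s-1\right).
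\]

Adding the three parts, we obtain
\begin{equation}
L^2G=\sum_{k,p}\left\{\left(\frac{S\sin s}{\sin h}-1\right)\frac1{\sin^2(s+a)}
+\big[N\cot h-C(p)+C(k)\big]\cot(s+a)\right\}.
\label{G}
\end{equation}
As a check, every term vanishes for a single particle.

{\em The sign of $X$.}
Define
\[
\gamma(s)=\frac{\cos s}{\sin^3s},\qquad
\omega(s)=\frac{2+4\cos^2s}{\sin^4s}=\sum_{j=-\infty}^\infty\frac6{(s+j\pi)^4},\qquad
\Gamma(k)=\sum_{l\ne k}f_l\,\gamma\Big(\frac{k-l}2\Big).
\]
Differentiating Eq.~(\ref{G}) gives
\begin{equation}
L^2G''=Z+2\sum_{k,p}[N\cot h-C(p)]\gamma(s)+2\sum_{k,p}C(k)\gamma(s),\qquad
Z=\sum_{k,p}\left(\frac{S\sin s}{\sin h}-1\right)\omega(s).
\label{G2}
\end{equation}
At fixed $p$, the quantity $N\cot h-C(p)$ increases with $k$ and sums to zero, while $\gamma(s)$ decreases. The second term is thus nonpositive by Chebyshev's sum inequality.

In the third term we reflect $p\to2\pi-p$ and use the fact that $\gamma[(k-l)/2]$ sums to zero over all $l\ne k$. This gives $\sum_p\gamma(s)=-\Gamma(k)$, so the term equals $-2\sum_kf_kC(k)\Gamma(k)$. For occupied $k>0$, cancellation of opposite terms leaves $C(k)$ and $\Gamma(k)$ as sums of $\cot j\eta$ and $\gamma(j\eta)$ over a range of positive $j$ symmetric about $N/2$. Both functions decrease on $(0,\pi)$ and are odd about $\pi/2$. Since $N<L$, pairing $j$ with $N-j$ shows that both sums are positive. They are odd in $k$, so every product $C(k)\Gamma(k)$ is positive. Keeping only $k=\pm(N-1)\eta$, we find
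\begin{equation}
X\le Z-4C_*\Gamma_*-\beta SY,\qquad
C_*=\sum_{j=1}^{j_*}\cot j\eta,\qquad \Gamma_*=\sum_{j=1}^{j_*}\gamma(j\eta).
\label{Xbound}
\end{equation}
Here $j_*=\min(N-1,L-N)<L/2$, after the terms $j$ and $L-j$ have been cancelled. Three cases remain.

(a) Let $N=L-1$. Then $p=\pi$, $\sin s=\sin h$, and $S=1$. Hence $Z=0$, and $\beta=N+1$ gives $X<0$.

(b) Let $N=2$ and $L\ge4$. The terms of $Z$ with $s=\eta$ or $s=\pi-\eta$ vanish. Every other $s$ occurs twice, with $h=s\pm\eta$, and
\[
\sum_\pm\frac{S\sin s}{\sin(s\pm\eta)}=\frac{4\cos^2\eta}{1-\sin^2\eta/\sin^2s}
\le\frac{16\cos^4\eta}{4\cos^2\eta-1}\le\frac{16}3 .
\]
The series for $\omega$ gives $\sum_{j=2}^{L-2}\omega(j\eta)\le12[\zeta(4)-1]\eta^{-4}<\eta^{-4}$. Thus $Z\sin^4\eta<10/3$. On the other hand, $4C_*\Gamma_*\sin^4\eta=4\cos^2\eta$. Also $\beta=\tan^2\eta$, so Eq.~(\ref{Ybound}) gives $\beta SY\sin^4\eta\ge4\sin^2\eta$. Hence $X\sin^4\eta<10/3-4<0$.

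(c) Let $4\le N\le L-2$, so that $\cos^2\eta\ge3/4$. Since $2+4\cos^2s\le3(1+\cos^2s)$, we have $Z\le3SY-\sum_{k,p}\omega(s)$. There is one pair at each of $s=\eta$ and $s=\pi-\eta$, and there are two at each of $s=2\eta$ and $s=\pi-2\eta$. Hence $\sum_{k,p}\omega(s)\ge\frac{27}2\eta^{-4}$. With Eq.~(\ref{Ybound}),
\[
Z\sin^4\eta\le2\pi^2r^3-\tfrac{27}2r^4\le2\pi^2-\tfrac{27}2<\tfrac{25}4 ,
\]
because the polynomial increases on $0\le r\le1$. Next, $j_*\ge2$, and the terms $j=1,2$ give
\[
4C_*\Gamma_*\sin^4\eta\ge(8\cos^2\eta-2)\left(1+\frac{2\cos^2\eta-1}{8\cos^4\eta}\right)
\ge\frac{20}3-\frac{80}9\sin^2\eta .
\]
Finally, $x\cot x$ decreases on $(0,\pi)$, so
\[
\beta\ge1-4\tan\eta\cot4\eta=\tan^2\eta\,\frac{5-\tan^2\eta}{1-\tan^2\eta}\ge5\tan^2\eta ,
\]
and $\beta SY\sin^4\eta\ge20\sin^2\eta$. Altogether $X\sin^4\eta<25/4-20/3<0$. This completes the proof of the theorem.

The formulas are easily evaluated by hand for small rings. For $L=6$ and $N_\uparrow=N_\downarrow=2$, one has $S=\sqrt3$, $Y=80/\sqrt3$, $\kappa=3/2$, and $X=-3260/9$. At small and large $U$, respectively,
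\[
A=\frac59\left(1-\frac{11\sqrt3}{36}\,U+\cdots\right),\qquad
A=\frac59\left(1-\frac{163\sqrt3}{36\,U}+\cdots\right).
\]

\section{RG and strong-coupling calculations}

We now take $N_\uparrow=N_\downarrow$ and $L\to\infty$ at fixed density $0<n=N/L<1$, with $k_F=\pi n/2$ and $v_F=2\sin k_F$. Equations (\ref{ends}) and (\ref{Yasym}) give
\begin{equation}
A(0)\simeq\frac{L}{12\sin^2k_F},\qquad A(\infty)\simeq\frac{L}{12\sin^22k_F}.
\label{endsL}
\end{equation}
At $U=0$ the ratio $R$ is a scaling function ${\cal F}(L/\xi)$, where $\xi=8\sin^2k_F/w^2$ is the localization length. By Eq.~(\ref{endsL}), ${\cal F}(\lambda)=1-\frac23\lambda+\cdots$.

We begin with weak coupling and hold $L/\xi$ and
\[
g=y_0\ln L,\qquad y_0=\frac{U}{\pi v_F},
\]
fixed. Let $y(\ell)$ be the running two-particle backscattering, with $y(0)=y_0$, and let $\Delta_2$ and $\Delta_4$ be the dimensionless variances of the $2k_F$ and $4k_F$ potentials. For the Hubbard model $K_\rho=1-y_0/2$ and $K_\sigma=1+y/2$ to first order. The RG equations of Refs.~\cite{gschulz,mori} become
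\begin{equation}
\frac{dy}{d\ell}=-y^2,\qquad
\frac{d\ln\Delta_2}{d\ell}=3-K_\rho-K_\sigma-y=1+\frac{y_0}2-\frac{3y}2,\qquad
\frac{d\ln\Delta_4}{d\ell}=3-4K_\rho=-1+2y_0 .
\end{equation}
Thus $\Delta_2(\ell)=\Delta_2(0)\,e^{\ell}e^{y_0\ell/2}(1+y_0\ell)^{-3/2}$. The coupling $\Delta_4$ dies out, whatever its initial ratio to $\Delta_2$.

We stop the flow at $\ell=\ln L-\ell_0$, with $1\ll\ell_0\ll\ln L$. The omitted terms then vanish in the limit. Higher orders in the interaction change $\ln\Delta_2$ by $O(y_0^2\ln L)=O(1/\ln L)$. Terms nonlinear in the disorder are small because $\Delta_2=O(e^{-\ell_0})$. Impurities alone generate no inelastic interaction \cite{gschulz}, so the true vertices remain $O(y_0)$, and their effect on the remaining scales is $O(y_0\ell_0)$. What is left is a free ring with a renormalized variance:
\begin{equation}
R\to{\cal F}\big(\mu(g)L/\xi\big),\qquad
\frac{A(U)}{A(0)}\to\mu(g)=\frac{e^{g/2}}{(1+g)^{3/2}} .
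\label{scaling}
\end{equation}
The competition between the power and the logarithm in $\mu$ is known from localization theory \cite{gschulz} and from the temperature dependence of tunneling through a barrier \cite{myg}. Equation (\ref{weak}) gives a microscopic check. There $\chi''$ is concentrated within $O(1/L)$ of $q=\pm2k_F$, where $\chi\simeq\ln L/(2\pi v_F)$. Hence $d\ln A/dU=-2\sum_q\chi\chi''/\sum_q\chi''\simeq-\ln L/(\pi v_F)$, in agreement with $\mu=1-g+\cdots$.

The function $\mu$ has its minimum at $g=2$. The first peak of $R$ is therefore at
\begin{equation}
U_1\simeq\frac{2\pi v_F}{\ln L},\qquad \mu(2)=\frac{e}{3^{3/2}}\approx0.523 .
\label{U1}
\end{equation}
The position is the same for all $L/\xi$ in the range where ${\cal F}$ decreases, and $4k_F$ scattering plays no part in it. The limit is approached only logarithmically: at $L=100$, $g=2$ means $y_0\approx0.43$. There is thus no conflict with the monotonic curves found at that length for $\Delta_4=0$ \cite{mori}.

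This cannot be the only peak. The function $\mu$ is unbounded, whereas $A(\infty)/A(0)\to1/(4\cos^2k_F)$ is finite. In a long ring, $A$ therefore rises above both of its end values somewhere beyond $U_1$. By the theorem it approaches $A(\infty)$ from below. It must have another minimum, and at weak disorder $R$ has another peak.

To locate it we expand about $U=\infty$. After a rotation of every second spin, $-B_j=2{\bf S}_j\cdot{\bf S}_{j+1}-\frac12$. This Heisenberg chain has $\kappa\to2\ln2$, spin velocity $\pi$, and central charge one \cite{book}.

The first order follows from Eqs.~(\ref{X}) and (\ref{G2}). The terms containing $C$ add up to $-2\sum_lC(l)\Gamma(l)$, summed over all momenta, and the rest of $X$ is $O(L^4)$. At the $i$th level on either side of a Fermi point, $|C|\simeq\eta^{-1}\ln(L/i)$ and $|\Gamma|\simeq\eta^{-3}\sum_{j\ge i}j^{-3}$. Hence $X\simeq-8\zeta(2)\eta^{-4}\ln L$, and
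\begin{equation}
\left.\frac{d\ln A}{d(1/U)}\right|_\infty\simeq-\frac{16\ln2}{\pi}\sin(\pi n)\ln L .
\label{first}
\end{equation}
This is the expansion of the $4k_F$ law $A\propto L^{3-4K_\rho}$, with the known exponent $K_\rho=\frac12+4\ln2\,\sin(\pi n)/(\pi U)$ \cite{schulz}. It confirms the mechanism proposed in Ref.~\cite{mori} for the final fall of $R$.

The second order is anomalously large. As shown in Sec.~II, a spin momentum $P=2\pi m/N$ adds to the flux. The lowest state of that sector lies above the ground state by only
\[
\delta_P=\frac{\sin\pi n}{\pi L}\,(P^2+2P\theta),
\]
which is $O(L^{-3})$ for small $m$ at $\theta=0$. The impurities mix these sectors because the exchange depends on the density, a coupling familiar from strongly interacting wires \cite{fiete}. By Eq.~(\ref{Q0}) the spin Hamiltonian is $-U^{-1}\sum_jJB_j$, with $J=Q_0/N=2n-\sin(2\pi n)/\pi$. For small $P$ the relevant part of the potential has the small wave number $nP$. It changes the density by $-V/(2\pi\sin\pi n)$, and so changes the exchange on the $j$th bond by
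\[
\delta J_j=-\frac{2\sin\pi n}{\pi}\,V(j/n).
\]

The Fourier modes of the Heisenberg energy density are Virasoro generators multiplied by $2\pi^2/N$ \cite{koo}. Acting on the ground state, $\sum_je^{iPj}B_j$ therefore creates a state of squared norm $(2\pi^2/N)^2|m|(m^2-1)/12$ and spin energy $\pi|P|J/U$. The label $j$ of the electron at a given site fluctuates with variance $\ln L/(2\pi^2)$, which multiplies the squared matrix element by $L^{-2m^2/N^2}$. The averaged energy shift is
\[
-\frac{w^2}{L}\,\frac{4\sin^2\pi n}{\pi^2U^2}\sum_{m\ne0}\frac{\pi^4|m|(m^2-1)}{3N^2}\,
\frac{L^{-2m^2/N^2}}{\delta_P+\pi|P|J/U}.
\]
We take two derivatives in $\theta$ and divide by the clean curvature $2\sin(\pi n)/(\pi L)$. The result is
\begin{equation}
\delta A=\frac{2LN^2}{3U^2}\sum_{m\ge2}\frac{m^2-1}{(m+m_0)^3}\,L^{-2m^2/N^2},\qquad
m_0=\frac{\pi NLJ}{2U\sin\pi n}.
\label{second}
\end{equation}
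For $U$ of order $N^2$, $m_0$ is of order one and the sum is $\ln L\,[1+o(1)]$. The logarithm comes from $1\ll m\ll N$, where the long-wavelength description applies. All other intermediate states have energies of order $1/L$ or more. Power counting then limits their contribution to $O(L^3/U^2)$, without the logarithm.

Combining Eqs.~(\ref{endsL}), (\ref{first}), and (\ref{second}) at fixed $\nu=N^2\sin(\pi n)/U$, we obtain
\begin{equation}
\frac{A(U)}{A(\infty)}=1+\frac{8\ln L}{N^2}\left[\nu^2-\frac{2\ln2}{\pi}\,\nu+o(1)\right].
\end{equation}
The minimum is at $\nu=\ln2/\pi$. The strong-coupling peak of $R$ is therefore at
\begin{equation}
U_2\simeq\frac{\pi N^2\sin\pi n}{\ln2},\qquad
1-\frac{A(U_2)}{A(\infty)}\simeq\frac{8(\ln2)^2}{\pi^2}\,\frac{\ln L}{N^2}.
\label{U2}
\end{equation}

\section{Summary}

The peak in the normalized stiffness of the dirty Hubbard ring was known from small rings and from RG equations with a freely chosen $4k_F$ coupling. We proved that at weak disorder it occurs for every length, every even electron number below half filling, and every polarization short of saturation. The values and slopes at both ends of the $U$ axis are given exactly by Eqs.~(\ref{ends}), (\ref{weak}), (\ref{X}), and (\ref{G}).

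For long unpolarized rings we derived the positions and heights of two separate peaks, Eqs.~(\ref{U1}) and (\ref{U2}). The first is due to $2k_F$ scattering alone and nearly halves the effective variance of the disorder. The $4k_F$ scattering produces the fall beyond the second, which recedes to $U\sim N^2$ and flattens.

Some limits should be noted. The theorem gives no estimate of $w_0$ that is uniform in $L$. Finite $L/\xi$ is covered only by the RG result (\ref{scaling}). We have also not excluded further peaks between $U_1$ and $U_2$.

We end with a remark on the excluded extremes of polarization and filling. A fully polarized ring does not feel $U$ at all. At half filling the clean stiffness vanishes as $U\to\infty$, and disorder increases the current at strong coupling \cite{gambetti1}, so that case requires a different analysis.

\end{document}
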